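\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\jtl}{\mathrm{JT}_\lambda}

\begin{document}
\title[Smith Normal Form]{A Short Proof of the Smith Normal Form of a
Specialized Jacobi-Trudi Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stanley showed that when the Jacobi-Trudi matrix of a partition
$\lambda$ is evaluated at $n$ ones, its Smith normal form over $\qq[n]$
lists the contents of the diagonal hooks of $\lambda$. We prove this
using only linear algebra and the binomial series. A square of content
$c$ in the $k$th diagonal hook yields $k$ independent null vectors at
$n=-c$, and a count of degrees does the rest. Neither the
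Littlewood-Richardson rule nor the hook-content formula is needed. The
same argument gives both of Stanley's $q$-analogues.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $M$ a $t\times t$ matrix over the polynomial
ring $F[y]$. It is classical \cite[Ch.~VI]{gant} that there are
matrices $P$ and $Q$ over $F[y]$, whose determinants are nonzero
constants, such that
  $$ PMQ=\mathrm{diag}(\alpha_1,\dots,\alpha_t),\qquad
     \alpha_1\mid\alpha_2\mid\cdots\mid\alpha_t. $$
This diagonal matrix is the \emph{Smith normal form (SNF)} of $M$. Each
$\alpha_i$ is determined up to a nonzero constant factor, and
$\alpha_1\cdots\alpha_t$ is a nonzero constant times $\det M$.

Many examples of SNF in combinatorics are surveyed in \cite{survey}.
The one that concerns us comes from symmetric functions, for which our
notation is that of \cite[Ch.~7]{ec2}. Fix a partition $\lambda$ with
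at most $t$ parts. Its \emph{Jacobi-Trudi matrix} is
$\jtl=[h_{\lambda_i-i+j}]_{i,j=1}^t$, where $h_m$ is the complete
symmetric function of degree $m$. The specialization $\varphi_n$, which
sets $n$ of the variables equal to $1$ and the others to $0$, sends
$h_m$ to
  $$ h_m(n)=\binom{n+m-1}{m}\quad(m\geq 0),\qquad
     h_m(n)=0\quad(m<0). $$
Regarding $n$ as an indeterminate, we obtain a matrix over $\qq[n]$,
  $$ A(n)=\varphi_n\jtl=\left[h_{\lambda_i-i+j}(n)\right]_{i,j=1}^t. $$

A \emph{square} of $\lambda$ is a pair $u=(a,b)$ of positive integers
with $b\leq\lambda_a$, and its \emph{content} is $c(u)=b-a$. The $k$th
\emph{diagonal hook} $D_k$ is the set of squares with $\min(a,b)=k$.
Each of the $|\lambda|$ squares lies in exactly one of the (possibly
empty) sets $D_1,\dots,D_t$, and the squares in any one $D_k$ have
distinct contents. Our purpose is to give a simple proof of the
following theorem.

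\begin{thm}[Stanley {\cite[Thm.~1.1]{jt}}] \label{thm1}
For every $t\geq\ell(\lambda)$, the matrix $A(n)$ has SNF
$\mathrm{diag}(\alpha_1,\dots,\alpha_t)$ over $\qq[n]$, where
  $$ \alpha_i=\prod_{u\in D_{t-i+1}}(n+c(u)). $$
\end{thm}

\begin{ex} \label{ex1}
Take $\lambda=(5,4,2,1)$ and $t=4$. The contents are shown below, with
those of $D_2$ in boldface.
  $$ \begin{array}{rrrrr}
       0 & 1 & 2 & 3 & 4\\
      -1 & \boldsymbol{0} & \boldsymbol{1} & \boldsymbol{2}\\
      -2 & \boldsymbol{-1}\\
      -3 \end{array} $$
Thus $\alpha_1=\alpha_2=1$, $\alpha_3=(n-1)n(n+1)(n+2)$, and
$\alpha_4=(n-3)(n-2)\cdots(n+4)$.
\end{ex}

Theorem~\ref{thm1} grew out of questions of Kuperberg \cite{kup}. We
know of two earlier proofs, both of which find the greatest common
divisor of the $k\times k$ minors of a matrix for every $k$. Stanley
\cite{jt} writes the minors of $\jtl$ as skew Schur functions, expands
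them by the Littlewood-Richardson rule, and applies the hook-content
formula. Gao, Xie and Yang \cite[\S\S3, 5]{gxy} avoid the
Littlewood-Richardson rule by working with the Giambelli matrix. They
evaluate its minors by the Giambelli identity and the hook-content
formula, and then return to $\jtl$ by a stable equivalence theorem of
Chen and Yang \cite{c-y}. The proof below evaluates no minors and uses
no theorem about symmetric functions.

The techniques that we do use are old. Finding null vectors and then
comparing degrees is the ``identification of factors'' method for
determinants described by Krattenthaler \cite[\S2.4]{kratt}. Reading
off an SNF from the ranks of specializations is also standard; see for
instance Miller and Reiner \cite[\S8.2]{m-r}. Our main step is claim
(C2) below. For content $0$ it amounts to an observation of Stanley
\cite[proof of Prop.~3.1]{rank}, and for $k=1$ it reflects the
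vanishing of hook Schur functions outside a hook \cite{b-r}. We prove it
by clearing a denominator, as in Kronecker's theorem on Hankel matrices
of finite rank \cite[Ch.~XV]{gant}. None of these results is assumed.

\section{Proof of the main theorem}

We begin with the standard link between null vectors and SNF.

\begin{lem} \label{lem:null}
Let $M(y)$ be a matrix over $F[y]$ with SNF
$\mathrm{diag}(\alpha_1,\dots,\alpha_t)$. If $\xi\in F$ and
$\dim\ker M(\xi)\geq k\geq 1$, then $y-\xi$ divides $\alpha_{t-k+1}$.
\end{lem}

\begin{proof}
The matrices $P$ and $Q$ remain invertible at $y=\xi$, so at least $k$
of the $\alpha_i$ vanish at $\xi$. One of these has $i\leq t-k+1$, and
it divides $\alpha_{t-k+1}$.
\end{proof}

Identify a column vector $p\in\qq^t$ with the polynomial
$p(z)=\sum_{j=1}^t p_jz^{t-j}$ of degree less than $t$. Put
$d_i=\lambda_i+t-i$, so that $d_1>\cdots>d_t\geq 0$. For every integer
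$n$ the binomial series gives $\sum_m h_m(n)z^m=(1-z)^{-n}$. Hence the
$i$th entry of $A(n)p$ is
  \begin{equation} \label{eq:coef}
  \sum_{j=1}^t h_{d_i-(t-j)}(n)\,p_j=[z^{d_i}]\;p(z)(1-z)^{-n},
  \end{equation}
where $[z^d]$ extracts the coefficient of $z^d$. From this formula we
deduce two claims.

\begin{enumerate}
 \item[C1.] The matrix $A(t)$ is invertible.
 \item[C2.] If $u\in D_k$, then $\dim\ker A(-c(u))\geq k$.
\end{enumerate}

\begin{proof}[Proof of C1]
Suppose that $A(t)p=0$. Expanding $p$ in powers of $1-z$, we can write
$p(z)(1-z)^{-t}=\sum_{s=0}^{t-1}e_s(1-z)^{-s-1}$ with $e_s\in\qq$. For
$m\geq 0$ the coefficient of $z^m$ in this series is
$\sum_s e_s\binom{m+s}{s}$, a polynomial in $m$ of degree less than
$t$. By \eqref{eq:coef} this polynomial has the $t$ roots
$d_1,\dots,d_t$. So it vanishes identically, and $p=0$.
\end{proof}

\begin{proof}[Proof of C2]
Let $u=(a,b)$. Then $-c(u)=a-b$, $k\leq a\leq t$, and
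$k\leq b\leq\lambda_a$. The polynomials
  $$ p(z)=(1-z)^{a-k}\,r(z),\qquad r\in\qq[z],\quad \deg r<t-a+k, $$
form a subspace $W$ of $\qq^t$ of dimension $t-a+k$. For $p\in W$, the
series
  $$ p(z)(1-z)^{b-a}=(1-z)^{b-k}\,r(z) $$
is a polynomial of degree less than $t-a+b\leq d_a$. By
\eqref{eq:coef}, the first $a$ entries of $A(a-b)p$ are therefore zero.
Thus $A(a-b)$ maps $W$ into a space of dimension $t-a$, and its kernel
has dimension at least $k$.
\end{proof}

To see (C2) at work, take $u=(3,2)\in D_2$ in Example~\ref{ex1}. Here
  $$ A(1)=\left[\begin{array}{cccc} 1&1&1&1\\ 1&1&1&1\\ 1&1&1&1\\
     0&0&1&1\end{array}\right]. $$
The three-dimensional space $W$ consists of the multiples of $1-z$,
that is, the vectors whose entries sum to zero. The first three rows
annihilate $W$, and the last row imposes one condition, which leaves two
independent null vectors.

\begin{proof}[Proof of Theorem~\ref{thm1}]
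Let $\mathrm{diag}(\alpha_1,\dots,\alpha_t)$ be an SNF of $A(n)$. By
(C1) we have $\det A(n)\neq 0$, so no $\alpha_i$ is zero. By (C2) and
Lemma~\ref{lem:null}, $n+c(u)$ divides $\alpha_{t-k+1}$ for every
$u\in D_k$. The contents in $D_k$ are distinct, so
  \begin{equation} \label{eq:div}
  \prod_{u\in D_k}(n+c(u))\quad\text{divides}\quad\alpha_{t-k+1}
  \qquad(1\leq k\leq t).
  \end{equation}
The products on the left have total degree $|\lambda|$. On the other
hand, $\deg h_m(n)=m$ for $m\geq 0$, so each nonzero term
$\pm\prod_i h_{\lambda_i-i+w(i)}(n)$ of $\det A(n)$, where $w$ is a
permutation, has degree $|\lambda|$. Hence
$\sum_i\deg\alpha_i=\deg\det A(n)\leq|\lambda|$. It follows that every
quotient in \eqref{eq:div} is a nonzero constant.
\end{proof}

In particular, $\det A(n)$ is a nonzero constant times
$\prod_{u\in\lambda}(n+c(u))$. This factorization, which both earlier
proofs take from the hook-content formula, is here a corollary.

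\section{A $q$-analogue}

Stanley gave two $q$-analogues of Theorem~\ref{thm1}, and our proof
applies to both. Let $F=\qq(q)$, and write $[i]=(1-q^i)/(1-q)$ for
$i\in\zz$. For $m\geq 0$ define
  $$ g_m(y)=\prod_{i=0}^{m-1}\frac{1-q^iy}{1-q^{i+1}},\qquad
     f_m(y)=\prod_{i=0}^{m-1}\frac{y+[i]}{[i+1]}, $$
and let $g_m=f_m=0$ for $m<0$. For positive integers $n$ we have
$g_m(q^n)=h_m(1,q,\dots,q^{n-1})$, while $f_m(y)$ becomes
$\binom{y+m-1}{m}$ at $q=1$. Set
  $$ B(y)=\left[g_{\lambda_i-i+j}(y)\right]_{i,j=1}^t,\qquad
     C(y)=\left[f_{\lambda_i-i+j}(y)\right]_{i,j=1}^t. $$

\begin{thm}[Stanley {\cite[Thms.~3.1, 3.2]{jt}}] \label{thm2}
Over $F[y]$, the matrices $B(y)$ and $C(y)$ have SNF
$\mathrm{diag}(\beta_1,\dots,\beta_t)$ and
$\mathrm{diag}(\gamma_1,\dots,\gamma_t)$ respectively, where
  $$ \beta_i=\prod_{u\in D_{t-i+1}}(1-q^{c(u)}y),\qquad
     \gamma_i=\prod_{u\in D_{t-i+1}}(y+[c(u)]). $$
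\end{thm}

\begin{proof}
For $n\in\zz$ let $G_n(z)=\sum_m g_m(q^n)z^m$. As in \eqref{eq:coef},
the $i$th entry of $B(q^n)p$ is $[z^{d_i}]\,p(z)G_n(z)$. We have
$G_0=1$, and the identity $g_m(y)=g_m(qy)-y\,g_{m-1}(qy)$ gives
$G_n=(1-q^nz)G_{n+1}$. Hence
  \begin{equation} \label{eq:ratio}
  G_n/G_{n'}=\prod_{i=n}^{n'-1}(1-q^iz)\qquad(n\leq n').
  \end{equation}

For the analogue of (C1), suppose that $B(q^t)p=0$. By
\eqref{eq:ratio} and partial fractions,
$pG_t=\sum_{s=0}^{t-1}e_s/(1-q^sz)$ with $e_s\in F$. The polynomial
$\sum_s e_sx^s$ then has the $t$ distinct roots $q^{d_1},\dots,q^{d_t}$,
so $p=0$. Thus $B(q^t)$ is invertible.

For the analogue of (C2), let $u=(a,b)\in D_k$. By \eqref{eq:ratio},
$1/G_{a-k}$ and $G_{a-b}/G_{a-k}$ are polynomials of degrees $a-k$ and
$b-k$. Using them in place of $(1-z)^{a-k}$ and $(1-z)^{b-k}$ in the
proof of (C2), we get $\dim\ker B(q^{-c(u)})\geq k$.

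Next, $[i]-[c]=q^c[i-c]$ for $c\in\zz$, so
$f_m(-[c])=q^{cm}g_m(q^{-c})$. Hence $C(-[c])$ is obtained from
$B(q^{-c})$ by multiplying row $i$ by $q^{c(\lambda_i-i)}$ and column
$j$ by $q^{cj}$. These two matrices have the same rank, so $C(-[-t])$
is invertible and $\dim\ker C(-[c(u)])\geq k$ for $u\in D_k$.

Finally, $g_m$ and $f_m$ have degree $m$ in $y$ for $m\geq 0$, and the
maps $c\mapsto q^{-c}$ and $c\mapsto-[c]$ are injective on $\zz$. So
Lemma~\ref{lem:null} and the degree count in the proof of
Theorem~\ref{thm1} apply to $B(y)$ and $C(y)$, and give the stated
forms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b-r} A. Berele and A. Regev, Hook Young diagrams with
applications to combinatorics and to representations of Lie
superalgebras, \emph{Adv. Math.} \textbf{64} (1987), 118--175.

\bibitem{c-y} W. Y. C. Chen and A. L. B. Yang, Stable equivalences of
Giambelli type matrices of Schur functions, arXiv:math/0508008.

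\bibitem{gant} F. R. Gantmacher, \emph{The Theory of Matrices},
vols.~1 and 2, Chelsea, New York, 1959.

\bibitem{gxy} A. L. L. Gao, M. H. Y. Xie, and A. L. B. Yang, The Smith
normal form of a specialized Giambelli-type matrix, arXiv:1703.01572.

\bibitem{kratt} C. Krattenthaler, Advanced determinant calculus,
\emph{S\'em. Lothar. Combin.} \textbf{42} (1999), Art.~B42q;
arXiv:math/9902004.

\bibitem{kup} G. Kuperberg, Kasteleyn cokernels, \emph{Electron. J.
Combin.} \textbf{9} (2002), \#R29; arXiv:math/0108150.

\bibitem{m-r} A. Miller and V. Reiner, Differential posets and Smith
normal forms, \emph{Order} \textbf{26} (2009), 197--228.

\bibitem{ec2} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2,
Cambridge University Press, Cambridge, 1999.

\bibitem{rank} R. P. Stanley, The rank and minimal border strip
decompositions of a skew partition, \emph{J. Combin. Theory Ser. A}
\textbf{100} (2002), 349--375; arXiv:math/0109092.

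\bibitem{survey} R. P. Stanley, Smith normal form in combinatorics,
\emph{J. Combin. Theory Ser. A} \textbf{144} (2016), 476--495.

\bibitem{jt} R. P. Stanley, The Smith normal form of a specialized
Jacobi-Trudi matrix, \emph{European J. Combin.} \textbf{62} (2017),
178--182; arXiv:1508.04746.

\end{thebibliography}

\end{document}
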